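\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HS}{\mathcal{HS}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{A short proof of phase mixing for the nonlinear\\ Hartree equation of infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of C.~You on the Hartree equation in $\RR^d$, $d\ge3$, with a defocusing short-range interaction. Small perturbations of a stable translation-invariant equilibrium exist globally and scatter, and the $n$-th derivatives of their density decay like $t^{-d-n}$. We obtain the solution from one contraction in one weighted supremum norm, imposed on the Fourier--Wigner transform of the profile. No hierarchy of norms, continuation argument or energy estimate is needed. For nonincreasing equilibria the proof also covers $d=2$.
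\end{abstract}

\section{Introduction}

The mean-field motion of a quantum gas in $\RR^d$ is governed by the Hartree equation
\[
 i\partial_t\Gamma=[-\Delta+w\star\rho_\Gamma,\Gamma],
 \qquad \rho_\Gamma(t,x)=\Gamma(t,x,x).
\]
Here $\Gamma(t)$ is an operator on $L^2(\RR^d)$, identified with its kernel, and $w$ is the interaction potential. A momentum distribution $f(|p|^2)$ gives the stationary solution
\begin{equation}\label{def:equilibrium}
 \gamma_f(x,y)=\int_{\RR^d}e^{i(x-y)\cdot p}f(|p|^2)\,dp ,
\end{equation}
which describes a homogeneous gas with infinitely many particles. The perturbation $\gamma=\Gamma-\gamma_f$ solves
\begin{equation}\label{Hartree}
 i\partial_t\gamma=[-\Delta+w\star\rho_\gamma,\ \gamma+\gamma_f],
 \qquad \gamma(0)=\gamma_0 .
\end{equation}

The study of \eqref{Hartree} began with Lewin and Sabin, who proved well-posedness \cite{LS1} and, for $d=2$, scattering \cite{LS2}. Higher dimensions and rougher potentials were reached through Strichartz estimates in \cite{CHP,CdS,Hadama,BHS}. These works bound the density in space-time norms. For the Coulomb potential, the linearized problem was analyzed by Nguyen and You \cite{NY1}.

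You \cite{You} proved the pointwise \emph{phase mixing} estimates $\|\partial_x^n\rho_\gamma(t)\|_{L^\infty}\lesssim\jb t^{-d-n}$ for $d\ge3$. Independently, Smith \cite{Smith} obtained such estimates uniformly in the Planck constant, by extending the method of Bedrossian, Masmoudi and Mouhot \cite{BMM} for the screened Vlasov equation. That result asks for more regularity and for decay of $\widehat w$, which excludes $w=\delta$. Recently, Nguyen and You \cite{NY2} included a small exchange term, for positive $f$ and with a small loss in the rates.

In this paper, we give a simpler proof of the main theorem of \cite{You}, with the same hypotheses and conclusions. The original proof is the simplest earlier one that we know. It couples a bound on the density to three norms of the profile $\mu(t)=e^{-it\Delta}\gamma(t)e^{it\Delta}$, which are allowed to grow like $1$, $t^\delta$ and $t$. It also uses pointwise bounds on a Green function, a local existence theory, and a separate energy argument for scattering. We work instead with the Fourier--Wigner transform
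\begin{equation}\label{def:sharp}
 A^\sharp(k,\eta)=\int_{\RR^d}e^{-ik\cdot x}A(x-\eta,x+\eta)\,dx ,
\end{equation}
and solve \eqref{Hartree} by a contraction in the single norm
\begin{equation}\label{def:norm}
 \sup_{t,k,\eta}\ \jb k^{N_2}\jb\eta^{N_1}|\mu^\sharp(t,k,\eta)| .
\end{equation}
Phase mixing is part of this norm, because $\widehat\rho_\gamma(t,k)=\mu^\sharp(t,k,kt)$.

One norm is enough for the following reason. In \cite{You}, momentum derivatives of the profile are measured in $L^1$. When all $N_1$ of them fall on the oscillating phase, they use up the whole decay $\jb{\ell t}^{-N_1}$ of $\widehat\rho_\gamma(t,\ell)$, and the bound grows in time. In the variables \eqref{def:sharp}, the nonlinearity is bounded by a multiple of
\[
 \int_{\RR^d}|\mu^\sharp(t,\ell,\ell t)|\,|\mu^\sharp(t,k-\ell,\eta-\ell t)|\,d\ell .
\]
Whichever factor absorbs the weight $\jb\eta^{N_1}$, the other one localizes $\ell$ at scale $1/t$. This gains $t^{-d}$, even at top order. The linear theory is also shorter. A weighted $L^1$ bound on the Green function suffices, and it follows from Plancherel's theorem. The zeros of the dispersion relation are excluded for all $k$ at once by one integral formula.

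Several ingredients come from earlier work. The variables $(k,\eta)$ and the Volterra equation on $\eta=kt$ are standard for Landau damping \cite{MV,BMM}, and were used for the Hartree equation in \cite{Smith}. A norm like \eqref{def:norm} is one of several in the bootstrap of \cite{BMM}, which also draws time decay from integration in the frequency. That the commutator, unlike the Vlasov nonlinearity, costs no derivative is exploited in \cite{You} and explained in \cite{Smith}. Our stability argument is a form of Penrose's \cite{Penrose}. Its rescaling, the monotonicity of the marginal and the final comparison with (H6) below are taken from \cite{NY1,You}. The main new point is that \eqref{def:norm} closes by itself. We use no result of these papers.

\subsection{Equilibria and interaction potentials}

The marginal of the equilibrium is
\[
 \varphi(u)=\int_{\RR^{d-1}}f(u^2+|v|^2)\,dv,\qquad u\in\RR,
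\]
and we put $\Upsilon=\sup\{|p|:f(|p|^2)\ne0\}$, which may be infinite. The hypotheses are those of \cite{You}.
\begin{itemize}
\item[\textbf{(H1)}] $f$ is positive on $[0,\Upsilon^2)$.
\item[\textbf{(H2)}] $f\in C^{n_0}([0,\infty))$ for some integer $n_0\ge d+3$.
\item[\textbf{(H3)}] For some $n_1\ge\frac{d+1}2$, we have $|f^{(n)}(e)|\lesssim\jb e^{-n_1-n}$ whenever $0\le n\le n_0$.
\item[\textbf{(H4)}] $w$ is a positive Borel measure of finite mass.
\item[\textbf{(H5)}] $\widehat w$ is a nonnegative, nonincreasing function of $|k|$.
\item[\textbf{(H6)}] Either $\Upsilon=\infty$, or
$\displaystyle\frac{\widehat w(0)}2\int_{-\Upsilon}^{\Upsilon}\frac{\varphi(u)}{(\Upsilon-u)^2}\,du<1$.
\end{itemize}
From (H4) and (H5) we use only that $\widehat w$ is continuous and $0\le\widehat w\le\widehat w(0)$.

The kernel \eqref{def:equilibrium} is the one denoted by $f(-\Delta)$ in \cite{You}. In the usual functional calculus, $f(-\Delta)$ has an extra factor $(2\pi)^{-d}$. That reading is covered too, since $(2\pi)^{-d}f$ satisfies the hypotheses whenever $f$ does.

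\subsection{Main result}

Let $\cB=L^1(\RR^d_k;C_0(\RR^d_\eta))$, with norm $\int\sup_\eta|\cdot|\,dk$. If $A^\sharp\in\cB$, then the kernel of $A$ is bounded and continuous, and $\widehat\rho_A(k)=A^\sharp(k,0)$. A \emph{solution} of \eqref{Hartree} on a time interval $J\ni0$ is a family of Hilbert--Schmidt operators with $\gamma^\sharp\in C(J;\cB)$ and $\gamma(0)=\gamma_0$, whose kernels satisfy
\begin{equation}\label{eq:kernel}
 i\partial_t\gamma=(-\Delta_x+\Delta_y)\gamma+\big(V(t,x)-V(t,y)\big)(\gamma+\gamma_f),
 \qquad V=w\star\rho_\gamma,
\end{equation}
in the sense of distributions. This class involves no smallness and no weights. By \eqref{eq:sharp-Fourier} below, the continuity condition holds as soon as $\widehat\gamma\in C(J;L^1(\RR^{2d}))$.

\begin{theorem}[{\cite[Theorem 1.1]{You}}]\label{thm:main}
Let $d\ge3$ and assume {\rm(H1)--(H6)}. Fix an integer $N_1$ with $d+1\le N_1\le n_0-2$ and a number $N_2\ge d+1$. Put $N_3=\min\{N_1,N_2\}-d-1$ and $\sigma=\lfloor d/2\rfloor+1$. If
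\begin{equation}\label{def:eps}
 \varepsilon:=\sum_{|\alpha|\le N_1}\big\|\jb x^\sigma\jb\nabla^{N_2+\sigma}\ad_x^\alpha(\gamma_0)\jb\nabla^{N_2+\sigma}\jb x^\sigma\big\|_{\HS}
\end{equation}
is small enough, then \eqref{Hartree} has a unique solution on $[0,\infty)$. Its density satisfies
\begin{equation}\label{est:mixing}
 \|\partial_x^n\rho_\gamma(t)\|_{L^\infty_x}\lesssim\varepsilon\jb t^{-d-n},
 \qquad 0\le n\le N_3,
\end{equation}
and there is exactly one $\gamma_\infty\in\HS$ for which
\begin{equation}\label{est:scattering}
 \|e^{-it\Delta}\gamma(t)e^{it\Delta}-\gamma_\infty\|_{\HS}\lesssim\varepsilon\jb t^{-d/2}.
\end{equation}
\end{theorem}

The proof bounds \eqref{def:norm} by $C\varepsilon$, so that $|\widehat\rho_\gamma(t,k)|\lesssim\varepsilon\jb{kt}^{-N_1}\jb k^{-N_2}$. The initial data enter only through Proposition~\ref{prop:free}. Hence, as in \cite{You}, one may replace $\varepsilon$ by the weaker norm
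\begin{equation}\label{def:eps2}
 \varepsilon':=\sum_{|\alpha|\le N_1}\big\|\jb k^{N_2}\partial_p^\alpha[\widehat{\gamma_0}(k-p,p)]\big\|_{L^\infty_kL^1_p}.
\end{equation}

\subsection{Outline of the paper}

Section~\ref{sec:free} treats the free flow and the initial data. In Section~\ref{sec:linear}, we write the equation for $\mu^\sharp$ and invert its linear part. Section~\ref{sec:nonlinear} contains the bilinear estimate and the proof of Theorem~\ref{thm:main}. The properties of $\varphi$ and the spectral stability are proved in Appendix~\ref{sec:Penrose}.

\subsection{Notations}

We write $\jb x=(1+|x|^2)^{1/2}$, $\ad_x(A)=[x,A]$ and $\|A\|_{\HS}=\|A\|_{L^2_{x,y}}$. In every dimension, $\widehat g(k)=\int e^{-ik\cdot x}g(x)\,dx$, and kernels are transformed in both variables. Convolution in time is $(a*b)(t)=\int_0^ta(t-s)b(s)\,ds$. Implicit constants depend only on $d,f,w,N_1,N_2$. Our weight is
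\[
 m(k,\eta)=\jb k^{-N_2}\jb\eta^{-N_1}.
\]
Let $X$ and $Y$ be the Banach spaces of Borel functions $F(t,k,\eta)$ and $S(t,k)$, $t\ge0$, that are continuous in the remaining variables for each fixed $k$ and have finite norms
\[
 \|F\|_X=\sup_{t,k,\eta}\frac{|F(t,k,\eta)|}{m(k,\eta)},
 \qquad
 \|S\|_Y=\sup_{t,k}\frac{|S(t,k)|}{m(k,kt)} .
\]
The restriction $\cT F(t,k)=F(t,k,kt)$ satisfies $\|\cT F\|_Y\le\|F\|_X$. Since $N_1,N_2>d$, dominated convergence gives $X\subset C([0,\infty);\cB\cap L^2)$. Finally, $\jb{a+b}\le2\max\{\jb a,\jb b\}$ implies
\begin{equation}\label{eq:weights}
 \jb a^{-N}\jb b^{-N}\le2^N\jb{a+b}^{-N}\big(\jb a^{-N}+\jb b^{-N}\big),\qquad N\ge0 .
\end{equation}

\section{Free Hartree dynamics}\label{sec:free}

Fourier inversion and Plancherel's theorem give
\begin{equation}\label{eq:sharp-Fourier}
 A^\sharp(k,\eta)=\frac1{(2\pi)^d}\int e^{-i\eta\cdot(k-2p)}\widehat A(k-p,p)\,dp,
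 \qquad \|A^\sharp\|_{L^2}=\pi^{d/2}\|A\|_{\HS}.
\end{equation}
The free flow multiplies $\widehat A(k-p,p)$ by $e^{-itk\cdot(k-2p)}$, so it acts as a shear:
\begin{equation}\label{eq:shear}
 (e^{it\Delta}Ae^{-it\Delta})^\sharp(k,\eta)=A^\sharp(k,\eta+kt).
\end{equation}
In particular, the free density has Fourier transform $\gamma_0^\sharp(k,kt)$. The next two bounds give its decay, and they will serve in the same way for the nonlinear problem.

\begin{proposition}\label{prop:free}
Regarded as a function constant in time, $\gamma_0^\sharp$ satisfies $\|\gamma_0^\sharp\|_X\lesssim\varepsilon'\lesssim\varepsilon$. Moreover, if $n\ge0$ and $n+d<q\min\{N_1,N_2\}$, then
\begin{equation}\label{est:m}
 \int|k|^n\,m(k,kt)^q\,dk\lesssim_{n,q}\jb t^{-d-n}.
\end{equation}
\end{proposition}

\begin{proof}
The operator $A_\alpha=\ad_x^\alpha(\gamma_0)$ has kernel $(x-y)^\alpha\gamma_0(x,y)$, so $A_\alpha^\sharp=(-2\eta)^\alpha\gamma_0^\sharp$. By \eqref{eq:sharp-Fourier},
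\[
 |\eta^\alpha\gamma_0^\sharp(k,\eta)|\le\int|\widehat{A_\alpha}(k-p,p)|\,dp
 =\int\big|\partial_p^\alpha[\widehat{\gamma_0}(k-p,p)]\big|\,dp .
\]
Summing over $|\alpha|\le N_1$ gives $|\gamma_0^\sharp|\lesssim\varepsilon'm$, and \eqref{eq:sharp-Fourier} gives continuity in $\eta$. Both hold outside a null set of $k$, on which we set $\gamma_0^\sharp=0$.

Let $M=N_2+\sigma$. Since $\sigma>d/2$, the Cauchy--Schwarz inequality bounds the kernel of $\jb\nabla^MA_\alpha\jb\nabla^M$ in $L^1(\RR^{2d})$ by $C\varepsilon$. Hence
\[
 |\widehat{A_\alpha}(k-p,p)|\lesssim\varepsilon\jb{k-p}^{-M}\jb p^{-M}.
\]
Integrating in $p$ with \eqref{eq:weights} gives $\varepsilon'\lesssim\varepsilon$.

For \eqref{est:m}, use $m(k,kt)\le\jb k^{-N_2}$ when $t\le1$. When $t\ge1$, use $m(k,kt)\le\jb{kt}^{-N_1}$ and rescale.
\end{proof}

\section{Linear estimates}\label{sec:linear}

\subsection{Dispersion relation}

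Our unknown is $F=\mu^\sharp$, where $\mu(t)=e^{-it\Delta}\gamma(t)e^{it\Delta}$. By \eqref{eq:shear},
\[
 F(t,k,\eta)=\gamma^\sharp(t,k,\eta-kt),\qquad \widehat\rho_\gamma=\cT F .
\]
The response of the equilibrium and the quadratic term are the following functions of $(t,k,\eta)$:
\begin{align*}
 \cR S&=-2\widehat w(k)\int_0^t\sin\big(k\cdot(\eta-ks)\big)\,\widehat\varphi(2|\eta-ks|)\,S(s,k)\,ds,\\
 \cQ(F_1,F_2)&=-\frac2{(2\pi)^d}\int_0^t\!\!\int\sin\big(\ell\cdot(\eta-ks)\big)\,\widehat w(\ell)\\
 &\hspace{9em}\times F_1(s,\ell,\ell s)\,F_2(s,k-\ell,\eta-\ell s)\,d\ell\,ds .
\end{align*}

\begin{proposition}\label{prop:profile}
A family of Hilbert--Schmidt operators $\gamma(t)$ solves \eqref{Hartree} on $J$ if and only if $F\in C(J;\cB)$ and
\begin{equation}\label{eq:profile}
 F=\gamma_0^\sharp+\cR\cT F+\cQ(F,F).
\end{equation}
\end{proposition}

\begin{proof}
The shears \eqref{eq:shear} form a strongly continuous group of isometries of $\cB$, so $F\in C(J;\cB)$ if and only if $\gamma^\sharp\in C(J;\cB)$. Evaluate \eqref{eq:kernel} at $(x-\eta,x+\eta)$. Then $-\Delta_x+\Delta_y$ becomes $\nabla_x\cdot\nabla_\eta$, and $\gamma_f$ becomes
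\[
 \int e^{-2i\eta\cdot p}f(|p|^2)\,dp=\widehat\varphi(2|\eta|).
\]
The Fourier transform in $x$ of $V(x-\eta)-V(x+\eta)$ is the integrable function $-2i\sin(k\cdot\eta)\widehat V(k)$. Thus \eqref{eq:kernel} is equivalent to
\begin{align*}
 (\partial_t-k\cdot\nabla_\eta)\gamma^\sharp
 &=-2\sin(k\cdot\eta)\,\widehat V(t,k)\,\widehat\varphi(2|\eta|)\\
 &\quad-\frac2{(2\pi)^d}\int\sin(\ell\cdot\eta)\,\widehat V(t,\ell)\,\gamma^\sharp(t,k-\ell,\eta)\,d\ell ,
\end{align*}
where $\widehat V=\widehat w\,\cT F$. Replace $\eta$ by $\eta-kt$. The left side becomes $\partial_tF$, and $\gamma^\sharp(t,k-\ell,\eta-kt)=F(t,k-\ell,\eta-\ell t)$. Integration in time gives \eqref{eq:profile}, and every step can be reversed.
\end{proof}

On $\eta=kt$, the response is a convolution in time:
\begin{equation}\label{eq:Volterra}
 \cT\cR S(\cdot,k)=-K_k*S(\cdot,k),
 \qquad K_k(t)=2\widehat w(k)\sin(|k|^2t)\,\widehat\varphi(2|k|t).
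\end{equation}
We rescale the kernel by writing $K_k(t)=2|k|\,a_k(2|k|t)$, where
\begin{equation}\label{def:a}
 a_k(\tau)=\kappa\,\frac{\sin r\tau}r\,\widehat\varphi(\tau),
 \qquad \kappa=\frac{\widehat w(k)}2,\quad r=\frac{|k|}2 ,
\end{equation}
and $\sin(r\tau)/r$ means $\tau$ when $r=0$. Lemma~\ref{lem:marginal} and $N_1+2\le n_0$ give
\begin{equation}\label{est:a}
 |a_k(\tau)|\lesssim|\tau\widehat\varphi(\tau)|,
 \qquad \jb\tau^{N_1+1}\,\tau\widehat\varphi(\tau)\in L^2(\RR)\cap L^\infty(\RR).
\end{equation}
The dispersion relation is
\[
 D_k(z)=1+\int_0^\infty e^{iz\tau}a_k(\tau)\,d\tau,\qquad \Im z\ge0 .
\]
It is continuous, and holomorphic for $\Im z>0$. For $k\neq0$ it equals the function $D(\lambda,k)$ of \cite{You} at $\lambda=-2i|k|z$.

\subsection{Spectral stability}

Hypotheses (H1) and (H6) are used only through the following bound, which is proved in Appendix~\ref{sec:Penrose}.

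\begin{theorem}\label{thm:Penrose}
There is $\theta_0>0$ such that $|D_k(z)|\ge\theta_0$ for all $k\in\RR^d$ and $\Im z\ge0$.
\end{theorem}

\subsection{Green function in Fourier space}

We recall the Paley--Wiener theorem \cite[Theorem 19.2]{Rudin}. If $B$ is holomorphic for $\Im z>0$ and $\sup_{y>0}\|B(\cdot+iy)\|_{L^2(\RR)}<\infty$, then $B(z)=\int_0^\infty e^{iz\tau}b(\tau)\,d\tau$ for some $b\in L^2(0,\infty)$.

\begin{lemma}\label{lem:Green}
For each $k$ there is a function $G_k$ such that $K_k+G_k+K_k*G_k=0$ and
\[
 \int_0^\infty\jb{kt}^{N_1}|G_k(t)|\,dt\lesssim1 .
\]
\end{lemma}

\begin{proof}
Let $B_k=1/D_k-1$. Then $|B_k|\le|D_k-1|/\theta_0$, so Plancherel's theorem bounds the $L^2$ norm of $B_k$ on every horizontal line by $C\|a_k\|_{L^2}$. Hence $B_k(z)=\int_0^\infty e^{iz\tau}b_k(\tau)\,d\tau$ with $b_k\in L^2(0,\infty)$. Letting $\Im z\to0$ extends this identity to the real line in the $L^2$ sense.

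By \eqref{est:a}, $D_k-1$ is bounded in $H^{N_1+1}(\RR)$, uniformly in $k$. The same is true of $B_k$. Indeed, for $1\le j\le N_1+1$, the derivative $B_k^{(j)}$ is a linear combination of the products
\[
 D_k^{-\nu-1}D_k^{(j_1)}\cdots D_k^{(j_\nu)},\qquad j_i\ge1,\quad j_1+\dots+j_\nu=j .
\]
We put a derivative of highest order in $L^2$. The others have order at most $N_1$, so they are bounded by the Sobolev embedding. The Cauchy--Schwarz inequality and Plancherel's theorem now give
\[
 \|\jb\tau^{N_1}b_k\|_{L^1}\lesssim\|\jb\tau^{N_1+1}b_k\|_{L^2}\lesssim\|B_k\|_{H^{N_1+1}}\lesssim1 .
\]
The identity $D_k(1+B_k)=1$ means that $a_k+b_k+a_k*b_k=0$. We take $G_k(t)=2|k|\,b_k(2|k|t)$ for $k\ne0$, and $G_0=K_0=0$.
\end{proof}

\begin{proposition}\label{prop:linear}
For $S\in Y$,
\begin{equation}\label{est:R}
 |\partial_t\cR S(t,k,\eta)|\lesssim\|S\|_Y\,|k|\,m(k,kt)\,\jb{\eta-kt}^{-N_1}.
\end{equation}
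The operator $\cR:Y\to X$ is bounded, and $I-\cR\cT$ has a bounded inverse on $X$.
\end{proposition}

\begin{proof}
By \eqref{est:a}, we have $|\sin(k\cdot\xi)\widehat\varphi(2|\xi|)|\le|k||\xi||\widehat\varphi(2|\xi|)|\lesssim|k|\jb\xi^{-N_1}$, which gives \eqref{est:R}. With \eqref{eq:weights}, it follows that
\[
 |\cR S(t,k,\eta)|\lesssim\|S\|_Y\,m(k,\eta)\int_0^\infty\big(\jb{ks}^{-N_1}+\jb{\eta-ks}^{-N_1}\big)|k|\,ds .
\]
For $k\neq0$, each term is the arclength integral of $\jb\cdot^{-N_1}$ over a half-line in $\RR^d$, so it is at most $\int_\RR\jb\tau^{-N_1}d\tau$. Thus $\cR$ is bounded.

By \eqref{eq:Volterra}, the equation $(I-\cT\cR)U=S$ reads $U+K_k*U=S$. Its kernel is bounded and continuous in $(t,k)$. The Neumann series therefore converges locally uniformly to the unique solution that is continuous in $t$, and this solution is Borel. By Lemma~\ref{lem:Green}, it equals $S+G_k*S$. Since $\jb{kt}\le2\jb{k(t-s)}\jb{ks}$, the same lemma gives $\|U\|_Y\lesssim\|S\|_Y$. So $I-\cT\cR$ has a bounded inverse on $Y$, and multiplying out shows that
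\[
 (I-\cR\cT)^{-1}=I+\cR(I-\cT\cR)^{-1}\cT .\qedhere
\]
\end{proof}

\section{Nonlinear estimates}\label{sec:nonlinear}

\subsection{Nonlinear estimate on the profile}

\begin{proposition}\label{prop:bilinear}
For $F_1,F_2\in X$,
\begin{equation}\label{est:Q}
 |\partial_t\cQ(F_1,F_2)(t,k,\eta)|\lesssim\jb t^{-d}\,m(k,\eta)\,\|F_1\|_X\|F_2\|_X .
\end{equation}
Consequently, $\|\cQ(F_1,F_2)\|_X\lesssim\|F_1\|_X\|F_2\|_X$.
\end{proposition}

\begin{proof}
We may assume $\|F_1\|_X=\|F_2\|_X=1$. Bound the sine by $1$ and apply \eqref{eq:weights} to each of the two factors of $m$:
\begin{align*}
 &|\partial_t\cQ(F_1,F_2)|
 \lesssim\int m(\ell,\ell t)\,m(k-\ell,\eta-\ell t)\,d\ell\\
 &\qquad\lesssim m(k,\eta)\int\big(\jb\ell^{-N_2}+\jb{k-\ell}^{-N_2}\big)\big(\jb{\ell t}^{-N_1}+\jb{\eta-\ell t}^{-N_1}\big)\,d\ell .
\end{align*}
Both parentheses are at most $2$. Since $N_1,N_2>d$, the first has integral $O(1)$ and the second has integral $O(t^{-d})$. This proves \eqref{est:Q}. The second claim follows because $\jb t^{-d}$ is integrable, and continuity in $(t,\eta)$ holds by dominated convergence.
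\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\emph{Existence.} For $F\in X$, equation \eqref{eq:profile} says that $F$ is a fixed point of
\[
 \Phi(F)=(I-\cR\cT)^{-1}\big(\gamma_0^\sharp+\cQ(F,F)\big).
\]
Propositions~\ref{prop:free}, \ref{prop:linear} and \ref{prop:bilinear} give a constant $C$ such that
\begin{align*}
 \|\Phi(F)\|_X&\le C\varepsilon+C\|F\|_X^2,\\
 \|\Phi(F_1)-\Phi(F_2)\|_X&\le C(\|F_1\|_X+\|F_2\|_X)\|F_1-F_2\|_X .
\end{align*}
If $8C^2\varepsilon\le1$, then $\Phi$ is a contraction of the ball $\|F\|_X\le2C\varepsilon$. Its fixed point $F$ lies in $C([0,\infty);\cB\cap L^2)$. By \eqref{eq:sharp-Fourier} and Proposition~\ref{prop:profile}, it defines a global solution $\gamma$.

\smallskip
\emph{Uniqueness.} Let $F_1,F_2\in C(J;\cB)$ solve \eqref{eq:profile}. The functions $\sin$, $\widehat w$ and $\widehat\varphi$ are bounded, and $L^1_k$ is a convolution algebra. Therefore
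\[
 \|(F_1-F_2)(t)\|_\cB\lesssim\int_0^t\big(1+\|F_1(s)\|_\cB+\|F_2(s)\|_\cB\big)\|(F_1-F_2)(s)\|_\cB\,ds ,
\]
and Gronwall's lemma gives $F_1=F_2$.

\smallskip
\emph{Phase mixing.} We have $|\widehat\rho_\gamma(t,k)|=|F(t,k,kt)|\lesssim\varepsilon\,m(k,kt)$. Fourier inversion and \eqref{est:m} with $q=1$ give \eqref{est:mixing}.

\smallskip
\emph{Scattering.} By \eqref{eq:profile}, \eqref{est:R} and \eqref{est:Q},
\[
 |\partial_tF|\lesssim\varepsilon\,|k|\,m(k,kt)\jb{\eta-kt}^{-N_1}+\varepsilon^2\jb t^{-d}m(k,\eta).
\]
Take the $L^2$ norm first in $\eta$ and then in $k$. Using \eqref{est:m} with $n=q=2$, we find
\[
 \|\partial_tF(t)\|_{L^2}\lesssim\varepsilon\jb t^{-d/2-1}+\varepsilon^2\jb t^{-d}\lesssim\varepsilon\jb t^{-d/2-1}.
\]
So $F(t)$ converges in $L^2$ as $t\to\infty$, with error $O(\varepsilon\jb t^{-d/2})$. By \eqref{eq:sharp-Fourier}, $\mu(t)$ converges in $\HS$ at the same rate. Its limit is the unique $\gamma_\infty$ satisfying \eqref{est:scattering}. \qed

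\begin{remark}
The assumption $d\ge3$ is used only in Lemma~\ref{lem:marginal}, to show that $\varphi'<0$ on $(0,\Upsilon)$. Everything else needs only $d\ge2$. If $d=2$ and $f$ is nonincreasing, then $\varphi'(u)=2u\int_\RR f'(u^2+v^2)\,dv<0$ on $(0,\Upsilon)$, because $f(u^2)>0$ and $f$ vanishes at infinity. Theorem~\ref{thm:main} therefore also holds in this case.
\end{remark}

\appendix
\section{Proof of Theorem \ref{thm:Penrose}}\label{sec:Penrose}

\begin{lemma}\label{lem:marginal}
The marginal $\varphi$ is even and of class $C^{n_0}$. Its derivatives of order at most $n_0$ lie in $L^1\cap L^2$, so that $\jb\tau^{n_0}\widehat\varphi\in L^2\cap L^\infty$. It is positive on $(-\Upsilon,\Upsilon)$ and zero elsewhere, and $\varphi'<0$ on $(0,\Upsilon)$.
\end{lemma}

\begin{proof}
For $j\le n_0$, the chain rule and (H3) give $|\partial_{p_1}^j[f(|p|^2)]|\lesssim\jb p^{-d-1}$. Differentiating under the integral, we get $\varphi\in C^{n_0}$ and $|\varphi^{(j)}(u)|\lesssim\jb u^{-2}$. Next, polar coordinates in two of the $d-1$ variables give
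\[
 \varphi(u)=\pi\int_{\RR^{d-3}}\int_{u^2}^\infty f(e+|v|^2)\,de\,dv,
 \qquad
 \varphi'(u)=-2\pi u\int_{\RR^{d-3}}f(u^2+|v|^2)\,dv ,
\]
with no $v$ when $d=3$. The signs of $\varphi$ and $\varphi'$ follow from (H1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Penrose}]
The map $k\mapsto a_k\in L^1(0,\infty)$ is continuous on $\RR^d$ by \eqref{est:a} and dominated convergence, and $\|a_k\|_{L^1}\lesssim1/|k|$. Hence $\inf_z|D_k(z)|$ is continuous in $k$ and tends to $1$ as $|k|\to\infty$. For fixed $k$, the Riemann--Lebesgue lemma gives $D_k(z)\to1$ as $|z|\to\infty$ with $\Im z\ge0$. It is therefore enough to show that no $D_k$ has a zero.

Fix $k$, let $\kappa$ and $r$ be as in \eqref{def:a}, and set
\[
 \psi(u)=\frac{\varphi(u-r)-\varphi(u+r)}{2r},
\]
with $\psi=-\varphi'$ if $r=0$. The function $\psi$ is odd, $C^1$ and integrable, and $a_k=i\kappa\widehat\psi$. By Lemma~\ref{lem:marginal}, for $u>0$,
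\begin{equation}\label{eq:psi}
 \psi(u)>0\quad\text{if }|u-r|<\Upsilon,\qquad \psi(u)=0\quad\text{otherwise}.
\end{equation}
For $\Im z>0$, Fubini's theorem and the oddness of $\psi$ give
\begin{equation}\label{eq:Stieltjes}
 D_k(z)=1+\kappa\int_\RR\frac{\psi(u)}{u-z}\,du
 =1+\kappa\int_0^\infty\frac{2u\,\psi(u)}{u^2-z^2}\,du .
\end{equation}
For real $z$, since $a_k$ is real and odd, Fourier inversion gives
\[
 \Im D_k(z)=\int_0^\infty\sin(z\tau)\,a_k(\tau)\,d\tau=\pi\kappa\,\psi(z).
\]

Suppose that $D_k(z)=0$ with $\Im z\ge0$. Then $\kappa>0$ and $\psi\not\equiv0$. If $z$ is real, then $\psi(z)=0$. In that case $\psi(u)/(u-z)$ is integrable, and \eqref{eq:Stieltjes} extends from $z+iy$ to $z$ by dominated convergence. Thus \eqref{eq:Stieltjes} holds at every zero.

If $z^2$ were not real, the last integral in \eqref{eq:Stieltjes} would have nonzero imaginary part, because $u\psi(u)\ge0$. So $z^2$ is real, and the integrand must be negative somewhere. That is, $z^2>u^2$ for some $u>0$ with $\psi(u)>0$. Hence $z$ is real and $|z|>\max\{0,r-\Upsilon\}$. Since $\psi(|z|)=0$, \eqref{eq:psi} forces $\Upsilon<\infty$ and $|z|\ge r+\Upsilon$. As \eqref{eq:Stieltjes} depends only on $z^2$, we may take $z\ge r+\Upsilon$.

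Now insert the definition of $\psi$ into the first integral in \eqref{eq:Stieltjes}. Translate $u$ in each term if $r>0$, and integrate by parts if $r=0$. Both steps are legitimate because $\varphi(u)=O((\Upsilon-u)^2)$. We obtain
\[
 0=1-\kappa\int_{-\Upsilon}^\Upsilon\frac{\varphi(u)\,du}{(z-r-u)(z+r-u)}
 \ge1-\frac{\widehat w(0)}2\int_{-\Upsilon}^\Upsilon\frac{\varphi(u)\,du}{(\Upsilon-u)^2},
\]
which contradicts (H6).
\end{proof}

\end{document}
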